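\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Hp}{\mathcal{H}^{\varphi}}
\newcommand{\PB}{\mathbb{P}^{\mathrm{Br}}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mult}{\mathbf{Mult}}
\DeclareMathOperator{\supp}{supp}

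\begin{document}
\title[Exact Hausdorff measure of atypical stars]{The exact Hausdorff measure of atypical stars on directed landscape geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of the directed landscape is an atypical star if geodesics fail to coalesce at it. Bhatia proved that the times at which a geodesic passes through an atypical star have Hausdorff dimension $1/3$. We find the exact Hausdorff measure of these times. The gauge is $r^{1/3}(\log\log (1/r))^{2/3}$. In this gauge, the measure of the times at which a geodesic from a point $q$ can reach a geodesic $\gamma$ without meeting it earlier is $2^{1/3}/3$ times the increment of the difference profile along $\gamma$. Almost surely, this holds for all $\gamma$ and $q$ at once. The constant comes from a large deviation problem that we solve explicitly. We also solve Bhatia's problem on the local limit of the spatial difference profile at a typical such star.
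\end{abstract}
\maketitle

\section{Introduction}

Geodesics in planar random geometry tend to merge, and much of the fractal structure of a model is carried by the exceptional points where they do not. For the directed landscape \cite{DOV18}, the Hausdorff dimensions of many such sets are known. A dimension, however, does not say how to measure a set. For the zero set of a stable process, Taylor and Wendel \cite{TW66} showed that the Hausdorff measure in a suitable gauge is a multiple of the local time. Results of this kind for SLE are recent \cite{OAI26,Zha26}. In this paper we prove such a result for the exceptional points lying on a geodesic, and we compute the constant.

The directed landscape is a random continuous function $\cL$ on $\RR^4_\uparrow=\{(x,s;y,t):s<t\}$. It has independent increments over disjoint time intervals, and
\[
\cL(x,s;y,t)=\max_{z\in\RR}\{\cL(x,s;z,r)+\cL(z,r;y,t)\}\qquad(s<r<t).
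\]
For a continuous path $\gamma\colon[s,t]\to\RR$, write $\bar\gamma(r)=(\gamma(r),r)$. The path is a \emph{geodesic} if
\[
\cL(\bar\gamma(r_1);\bar\gamma(r_3))=\cL(\bar\gamma(r_1);\bar\gamma(r_2))+\cL(\bar\gamma(r_2);\bar\gamma(r_3))\quad\text{whenever } r_1<r_2<r_3.
\]
A point $(y,t)$ is a \emph{reverse $1$-star} if any two geodesics ending there agree on some interval $(t-\delta,t]$. Forward $1$-stars are defined by reversing time. A point lacking one of these two properties is an \emph{atypical star}.

Atypical stars have dimension $1/2$ on a horizontal line \cite{BGH21,BGH22}, and dimensions $2/3$ on a vertical line and $5/3$ in the plane \cite{GZ22}. On a horizontal line the associated difference profile is locally absolutely continuous with respect to Brownian local time \cite{GH21}, so the classical theory is available there. Dauvergne \cite{Dau23a} found the dimensions of stars with any number of arms and classified the geodesic networks. See \cite{DP26,RS26} for further classification results.

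\subsection{The main result}
Our starting point is the following theorem of Bhatia.

\begin{proposition}[\cite{Bha22}]\label{prop:bhatia}
Let $\gamma$ be the geodesic from $(0,0)$ to $(0,1)$. Almost surely, the set of $r\in(0,1)$ for which $\bar\gamma(r)$ is an atypical star has Hausdorff dimension $1/3$.
\end{proposition}

The dimension is the same on every geodesic, because interiors of geodesics are covered by geodesics with rational endpoints \cite{Bha23,Dau23a}. We know of no finer result on the size of this set. For small $r>0$ put
\[
\varphi(r)=r^{1/3}\big(\log\log(1/r)\big)^{2/3},\qquad
\Hp(A)=\lim_{\delta\downarrow0}\inf\sum_k\varphi(|J_k|),
\]
where the infimum is over countable covers of $A\subseteq\RR$ by intervals $J_k$ of length at most $\delta$.

Let $\gamma\colon[s,t]\to\RR$ be a geodesic and let $q$ be a point with time coordinate $s_q<t$. The \emph{geodesic difference profile} is
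\[
\cD_{q,\gamma}(r)=\cL(q;\bar\gamma(r))-\cL(\bar\gamma(s);\bar\gamma(r)),\qquad r\in(s\vee s_q,t).
\]
It is continuous and nondecreasing, and we write $\mu_{q,\gamma}$ for its Lebesgue--Stieltjes measure. Let $\mult_{q,\gamma}$ be the set of $r\in(s\vee s_q,t)$ such that some geodesic from $q$ to $\bar\gamma(r)$ avoids $\gamma$ during $(s\vee s_q,r)$. For such $r$, the point $\bar\gamma(r)$ is an atypical star.

\begin{theorem}\label{thm:main}
Almost surely, for every geodesic $\gamma\colon[s,t]\to\RR$, every point $q$, and all $s\vee s_q<r_1<r_2<t$,
\[
\Hp\big(\mult_{q,\gamma}\cap[r_1,r_2]\big)=\frac{2^{1/3}}{3}\big(\cD_{q,\gamma}(r_2)-\cD_{q,\gamma}(r_1)\big).
\]
Moreover, the set of $r\in(s,t)$ for which $\bar\gamma(r)$ is an atypical star is $\sigma$-finite for $\Hp$, and has infinite $\Hp$-measure in every nonempty open subinterval of $(s,t)$.
\end{theorem}

Thus the atypical stars on $\gamma$ have measure zero in any gauge of smaller order than $\varphi$, and are not $\sigma$-finite in any gauge of larger order. This contains Proposition \ref{prop:bhatia}. The theorem also shows that the set $\mult_{q,\gamma}$ determines the increments of the difference profile.

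As in \cite{Bha22}, we first treat semi-infinite geodesics. A $\theta$-geodesic is a geodesic $\pi\colon(-\infty,t]\to\RR$ with $\pi(-r)/r\to\theta$ as $r\to\infty$. Let $\Gamma$ be the a.s.\ unique $0$-geodesic ending at the origin, and let $\cB_\theta$ be the Busemann function in direction $\theta$ (Section \ref{ss:busemann}). For $t\le0$ set
\[
\cD^t_\theta(x)=(\cB_\theta-\cB_0)(\Gamma(t)+x,t),\qquad \cD_\theta(t)=\cD_\theta^t(0).
\]
Let $\mu_\theta$ be the Lebesgue--Stieltjes measure of the nondecreasing function $\cD_\theta$. Let $\mult_\theta$ be the set of $t<0$ such that some $\theta$-geodesic ending at $\bar\Gamma(t)$ avoids $\Gamma$ before time $t$. Bhatia proved that $\dim\mult_\theta=1/3$.

\begin{theorem}\label{thm:semi}
Fix $\theta\ne0$. Almost surely, the restriction of $\Hp$ to $\mult_\theta$ equals $\frac{2^{1/3}}3\mu_\theta$, and for $\mu_\theta$-almost every $\tau$,
\[
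\limsup_{J\ni\tau,\ |J|\to0}\frac{\mu_\theta(J)}{\varphi(|J|)}=\frac{3}{2^{1/3}},
\]
where $J$ ranges over closed intervals.
\end{theorem}

Our last result solves the problem posed in \cite[Section 5]{Bha22}. Let $B$ be a standard Brownian motion and $R$ an independent Bessel-$3$ process, and put $S(x)=\max_{0\le y\le x}(\sqrt3B(y)+R(y))$.

\begin{theorem}\label{thm:local}
Fix $\theta>0$ and a bounded open interval $I\subset(-\infty,0)$. Conditionally on $\mu_\theta(I)>0$, sample $\tau$ from $\mu_\theta|_I/\mu_\theta(I)$, and let $Y(x)=\cD_\theta^\tau(x)-\cD^\tau_\theta(0)$. On every interval $[0,L]$, the law of $Y$ is absolutely continuous with respect to that of $S$, and the law of $x\mapsto\eps^{-1/2}Y(\eps x)$ converges to that of $S$ in total variation as $\eps\to0$.
\end{theorem}

\paragraph{\textbf{Notational comments}}
We write $\kappa=3\cdot2^{-1/3}=6\cdot4^{-2/3}$ and $\fd(x,s;y,t)=-(x-y)^2/(t-s)$. For a function $W$ on $\RR$ we put $W^*(x)=\sup_{y\le x}W(y)$. Brownian motions have variance $2$ unless they are called standard. The positive constants $c,C$ may change from line to line. For a measure $\nu$ on an interval,
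\[
\Theta_\nu(\tau)=\limsup_{J\ni\tau,\ |J|\to0}\nu(J)/\varphi(|J|).
\]

\section{Ideas of the proof of Theorem \ref{thm:main}}

\subsubsection*{\textbf{Reduction to a density}}
The main work is in Theorem \ref{thm:semi}. Write $\mu=\mu_\theta$. By the density theorem for Hausdorff measures, we need $\Theta_\mu\le\kappa$ at $\mu$-almost every point, and $\Theta_\mu\ge\kappa$ at $\Hp$-almost every point of $\supp\mu$.

\subsubsection*{\textbf{A hitting estimate with no loss}}
In \cite{Bha22}, an interval of length $\eps^3$ is shown to meet $\mult_\theta$ with probability at most $\eps^{2-o(1)}$, by reduction to the exit time of Brownian motion from a cone. An error $\eps^{-o(1)}$ would swamp an iterated logarithm. We keep this mechanism and remove the error. If $\Gamma$ gains mass in a given box of size $\eps^2\times\eps^3$, then three independent Brownian motions stay nearly ordered to the left of the box, and two of them stay nearly ordered to its right. This has probability $O(\eps^3\cdot\eps)$, and it decouples from what happens inside the box.

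\subsubsection*{\textbf{The constant}}
After this decoupling, the upper tail of the mass is a large deviation problem for three Brownian motions and the landscape. Using the rate function of Das, Dauvergne and Vir\'ag \cite{DDV24}, we show that mass $6m\eps$ costs at least $\exp(-(4-o(1))m^{3/2})$. This gives $\Theta_\mu\le6\cdot4^{-2/3}$.

\subsubsection*{\textbf{A lower bound without independence between scales}}
Suppose that many points of $\supp\mu$ have low density at all scales. Near such a point, at scale $8^{-n}$, we insert a nearly optimal configuration. The insertion costs $n^{-\cJ}$ with $\cJ<1$, and it hardly increases the mass at coarser scales. In the resulting configuration, $n$ is essentially the first scale of high density. These events are essentially disjoint for different $n$, which contradicts $\sum n^{-\cJ}=\infty$.

\subsubsection*{\textbf{Passing to all geodesics}}
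A Cameron--Martin shift makes the Busemann functions behave like point sources. We then cover $\mult_{q,\gamma}$ by countably many pieces of configurations with rational endpoints.

\section{Preliminaries}

\subsection{Estimates for the landscape}
The law of $\cL$ is invariant under translations, spatial reflection, time reversal, and the scaling that multiplies weights, space and time by $c$, $c^2$ and $c^3$ \cite[Lemma 10.2]{DOV18}, \cite[Proposition 1.23]{DV21}. Put $\hat\cS(x,y)=\cL(x,0;y,1)+(x-y)^2$.

\begin{proposition}\label{prop:tails}
\begin{enumerate}
\item[(a)] The field $\hat\cS$ is stationary in each variable, and $\PP(\max_{[0,1]^2}|\hat\cS|>v)\le Ce^{-cv^{3/2}}$. Almost surely, $|\cL-\fd|$ grows at most polylogarithmically in the spatial variables, uniformly over bounded times.
\item[(b)] For all $\ell,v>0$, we have $\PP(\max_{|x|\le\ell}|\hat\cS(x,0)-\hat\cS(0,0)|>v)\le Ce^{-cv^2/\ell}$.
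\item[(c)] On any compact interval, the law of the increments of $x\mapsto\cL(x,0;0,1)$ has a bounded density with respect to Brownian motion.
\end{enumerate}
\end{proposition}

Part (a) is from \cite[Lemma 10.2, Corollary 10.7]{DOV18}. Part (b) follows by chaining from the Gaussian two-point bound recalled in \cite[Section 2]{DSV22}. Part (c) is from \cite[Theorem 1.1 and its first corollary]{Dau23b}. The interval there is $[0,t]$. Moving it introduces a Cameron--Martin factor $e^{C|f(t)|}$, which is absorbed by the factor $e^{-c|f(t)|^{3/2}}$ in that theorem.

Write $\langle x\rangle_K=\max(1,|x|/K)$. A union bound over unit squares in (a) gives, for $K\ge1$,
\begin{equation}\label{eq:sheet}
\PP\Big(|\hat\cS(x,y)|>\tfrac1{200}K^2\langle |x|\vee|y|\rangle_K^{1/5}\text{ for some }x,y\Big)\le Ce^{-cK^3}.
\end{equation}

\begin{proposition}[{\cite[Theorem 1.1 and Section 1.1]{DDV24}}]\label{prop:ldp}
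As $m\to\infty$, the field $m^{-1}\cL(\sqrt m\,x,s;\sqrt m\,y,t)$ satisfies a large deviation principle with speed $m^{3/2}$ and a good rate function $\cI$, for uniform convergence on bounded sets. The functions of finite rate are those of the form
\[
e(x,s;y,t)=\sup_\pi\int_s^t\big(\rho(\bar\pi(r))-\dot\pi(r)^2\big)\,dr,\qquad
\cI(e)=\frac43\int\sum_{x}\rho(x,r)^{3/2}\,dr<\infty.
\]
Here the supremum is over $H^1$ paths from $(x,s)$ to $(y,t)$, and the density $\rho\ge0$ is supported on the graphs of countably many $H^1$ paths.
\end{proposition}

In the same scaling, Brownian motion has rate function $\frac14\int (g')^2$, by Schilder's theorem.

\subsection{Some properties of geodesics}
Geodesics exist between all ordered pairs of points, and are a.s.\ unique between fixed points \cite{DOV18}. A fixed point is a.s.\ not an atypical star \cite{GZ22}, \cite[Lemma 1]{Bha22}.

\begin{proposition}\label{prop:geo}
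The following hold almost surely.
\begin{enumerate}
\item[(a)] Two geodesics that agree near their common starting point and near their common endpoint are equal. In particular, two interior points of a geodesic are joined by only one geodesic \cite[Theorem 1]{Bha23}, \cite{Dau23a}.
\item[(b)] Any two points are joined by finitely many geodesics \cite[Corollary 1.4]{Dau23a}.
\item[(c)] Let $\gamma\colon[s,t]\to\RR$ be the only geodesic between its endpoints, and let $J\subset(s,t)$ be a compact interval. Every geodesic whose endpoints are close enough to those of $\gamma$ agrees with $\gamma$ on $J$ \cite[Lemma 3.3]{DSV22}.
\end{enumerate}
\end{proposition}

By (a) and (c), every interior point of a geodesic lies on a geodesic with rational endpoints. We also need the following standard form of coalescence.

\begin{lemma}\label{lem:conf}
Fix $q=(x_0,s)$. Almost surely, for every compact $Z\subset\RR\times(s,\infty)$ there are $\delta>0$ and a point $\fz$, with time strictly between $s$ and the times in $Z$, such that all geodesics from $(x_0-\delta,x_0+\delta)\times\{s\}$ to $Z$ pass through $\fz$.
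\end{lemma}
\begin{proof}
Take a rational $s'>s$ below $Z$. By Proposition \ref{prop:tails}(a), there is an integer $A$ such that all geodesics from $[x_0-1,x_0+1]\times\{s\}$ to $Z$ lie in $(-A,A)$ at time $s'$. The geodesics from $q$ to $(\pm A,s')$ are unique and share an interior point $\fz$. By Proposition \ref{prop:geo}(c), the geodesics from $(x_0\pm\delta,s)$ to $(\pm A,s')$ contain $\fz$ when $\delta$ is small. The geodesics in the statement lie between these two.
\end{proof}

\subsection{Busemann functions}\label{ss:busemann}

\begin{proposition}[{\cite{RV21}, \cite[Sections 5--7 and Appendix D]{BSS22}}]\label{prop:buse}
Fix $\theta>0$. There are continuous random functions $\cB_0,\cB_\theta$ on $\RR^2$, defined up to additive constants, with the following properties. Almost surely, for $\xi\in\{0,\theta\}$ and all $t<t'$,
\begin{equation}\label{eq:var}
\cB_\xi(y,t')=\max_x\{\cB_\xi(x,t)+\cL(x,t;y,t')\}.
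\end{equation}
The $\xi$-geodesics are the semi-infinite paths along which the increments of $\cB_\xi$ equal $\cL$. They exist from every point, and they all coalesce. The function $\cB_\theta-\cB_0$ is nondecreasing in the spatial variable.

For each fixed $t$, on an extension of the probability space there are two-sided Brownian motions $f_1,f_2$ with drifts $0$ and $2\theta$, independent of each other and of $\cL$ above time $t$, such that up to additive constants
\[
\cB_0(\cdot,t)=h_0:=f_1,\qquad \cB_\theta(\cdot,t)=h_\theta:=f_1+(f_2-f_1)^*.
\]
\end{proposition}

Thus $\Gamma|_{[t,0]}$ is the geodesic to the origin from the a.s.\ unique maximizer of $h_0(x)+\cL(x,t;0,0)$. For $t<t'\le0$,
\begin{equation}\label{eq:mass}
\mu_\theta([t,t'])=\max_x\{h_\theta(x)+\cL(x,t;\bar\Gamma(t'))\}-h_\theta(\Gamma(t))-\cL(\bar\Gamma(t);\bar\Gamma(t')).
\end{equation}
So $\Gamma$ and $\mu_\theta$ on $[t,0]$ are functions of $f_1$, $f_2$ and the landscape above time $t$.

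Take $t=-2$, and let $\Xi$ be the least constant such that $|h_0(x)|$, $|h_\theta(x)|$ and $|\cL(x,-2;0,0)+x^2/2|$ are all at most $\Xi(1+|x|)$. Then $\Xi$ has all moments and $|\Gamma(-2)|\le C(1+\Xi)$. Hence \eqref{eq:mass} gives
\begin{equation}\label{eq:integrable}
\EE\,\mu_\theta([-2,0])\le C\,\EE(1+\Xi)^2<\infty.
\end{equation}

We will use the following observation twice. Suppose that $f_i$ is replaced by $f_i+\psi_i$ for $i=1,2$, where $\psi_2-\psi_1$ is nondecreasing. Then the new function $h_\theta'$ satisfies
\begin{equation}\label{eq:sandwich}
f_2+\psi_2\le h_\theta'\le h_\theta+\psi_2 .
\end{equation}

\subsection{Ordered Brownian motions and Hausdorff densities}

\begin{lemma}\label{lem:KM}
Let $k\in\{2,3\}$. Independent Brownian motions with fixed drifts, started from $x_1>\dots>x_k$, avoid each other during $[0,1]$ with probability at most $C\prod_{i<j}(x_i-x_j)$.
\end{lemma}
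\begin{proof}
Let $p$ be the heat kernel at time $1$ and let $\nu$ be the vector of drifts. By the Karlin--McGregor formula \cite{KM59} and Girsanov's theorem, the probability equals
\[
\int_{y_1>\dots>y_k}\det[p(x_i,y_j)]\,e^{\nu\cdot(y-x)/2-|\nu|^2/4}\,dy .
\]
This is a smooth function of $x\in\RR^k$ that vanishes on the hyperplanes $x_i=x_j$. It is therefore $\prod_{i<j}(x_i-x_j)$ times a smooth function. By translation invariance, the bound follows when consecutive gaps are at most $1$. For larger gaps it is trivial if $k=2$, and follows from the case $k=2$ if $k=3$.
\end{proof}

\begin{proposition}[{\cite[2.10.17, 2.10.18]{Fed69}}]\label{prop:density}
Let $\nu$ be a Radon measure on an interval, $A$ a Borel set, and $0<\lambda<\infty$. If $\Theta_\nu\le\lambda$ on $A$, then $\nu(A)\le\lambda\Hp(A)$. If $\Theta_\nu\ge\lambda$ on $A$, then $\nu(A)\ge\lambda\Hp(A)$.
\end{proposition}

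\section{Proofs of Theorems \ref{thm:main}, \ref{thm:semi} and \ref{thm:local}}

Fix $\theta>0$ and $M\ge1$, and write $\mu=\mu_\theta$. Constants may depend on $\theta$ and $M$, and $\eps$ is always small in terms of them.

\subsection{A hitting estimate}
A \emph{box} is a pair $(I,x_0)$ with $I=[t,t+\eps^3]\subset[-3,-1/2]$, $x_0\in\eps^2\ZZ$ and $|x_0|\le M+1$. The box is \emph{hit} if $\Gamma(t)\in[x_0,x_0+\eps^2)$ and $\mu(I)>0$. There are $O(\eps^{-2})$ boxes for each $I$.

Let $f_1,f_2$ be the Brownian motions at time $t$, and let $f_0=\cL(\cdot,t+\eps^3;0,0)$. Set
\begin{gather*}
F_i(x)=\eps^{-1}\big(f_i(x_0+\eps^2x)-f_i(x_0)\big),\qquad W=F_2-F_1,\\
\cS(x,y)=\eps^{-1}\cL(x_0+\eps^2x,t;x_0+\eps^2y,t+\eps^3).
\end{gather*}
The processes $F_0,F_1,F_2,\cS$ are independent, and $\cS$ has the law of $\cL(\cdot,0;\cdot,1)$. Let $a$ and $b$ be the positions of $\Gamma$ at times $t$ and $t+\eps^3$ in these coordinates. The pair $(a,b)$ maximizes $F_1(x)+\cS(x,y)+F_0(y)$.

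Following \cite{DSV22}, we also use the leftmost maximizer $X$ of $F_0+F_1$, which is independent of $\cS$. Put $\hat F_i=F_i-\EE F_i$, and note that $|\EE F_i(x)|\le C(\eps|x|+\eps^3x^2)$. For $K\ge10$, call the box \emph{$K$-regular} if
\begin{enumerate}
\item[(R1)] $|\hat F_i(x)|\le\frac1{200}K^2\langle x\rangle_K^{2/3}$ for all $x$ and $i=0,1,2$;
\item[(R2)] $|\cS(x,y)+(x-y)^2|\le\frac1{200}K^2\langle|x|\vee|y|\rangle_K^{1/5}$ for all $x,y$;
\item[(R3)] $\cS(X,X)\ge-K^2$.
\end{enumerate}
These conditions weaken as $K$ grows. By Proposition \ref{prop:tails} and \eqref{eq:sheet}, they a.s.\ hold for some $K$. They imply
\begin{equation}\label{eq:quad}
|F_i(x)|\le\tfrac1{100}(K\vee|x|)^2,\qquad|\cS(x,y)+(x-y)^2|\le\tfrac1{100}(K\vee|x|\vee|y|)^2 .
\end{equation}
Finally, define the event
\[
O(v)=\{F_0+F_1\le v\text{ on }\RR,\text{ and } W\le v\text{ on }(-\infty,0]\}.
\]

\begin{lemma}\label{lem:det}
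Suppose that a box is hit and $K$-regular. Then $|b|\le K$, $W^*(a)-W(a)\le K^2$, and $O(2K^2)$ occurs. Moreover, there are $a\le u\le w\le K$ with
\begin{equation}\label{eq:uw}
\eps^{-1}\mu(I)\le F_2(u)-F_2(a)+F_1(w)-F_1(u)+\cS(w,b)-\cS(a,b)\le K^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $a\in[0,1)$ and $\cS(a,b)+F_0(b)\ge\cS(a,0)$. By \eqref{eq:quad}, $(a-b)^2\le0.04(K\vee|b|)^2$. Hence $|b|\le0.3K$ and $(a-b)^2\le0.04K^2$. Put
\[
\Delta(x)=F_1(a)+\cS(a,b)-F_1(x)-\cS(x,b)\ge0 .
\]
By \eqref{eq:mass}, $\eps^{-1}\mu(I)=\max_x\{W^*(x)-W^*(a)-\Delta(x)\}$. For $x\le a$ the expression in braces is nonpositive. For $x\ge K$ it is negative, since \eqref{eq:quad} gives
\[
\Delta(x)\ge(x-b)^2-0.08x^2\ge0.4x^2,\qquad W^*(x)-W^*(a)\le0.04x^2 .
\]
As $\mu(I)>0$, the maximum is attained at some $w\in(a,K)$, and $W^*(a)<W^*(w)=W(u)$ for some $u\in(a,w]$. Therefore $\eps^{-1}\mu(I)\le W(u)-W(a)-\Delta(w)$, which gives \eqref{eq:uw}.

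Also $W^*(0)\le W^*(a)<W(u)\le0.02K^2$ and $W(a)\ge-0.02K^2$. Finally, comparing $(a,b)$ with $(X,X)$,
\[
\max(F_0+F_1)\le F_1(a)+\cS(a,b)+F_0(b)-\cS(X,X)\le2K^2.\qedhere
\]
\end{proof}

Let $\PB$ be the law under which $F_0$ is replaced by an independent two-sided Brownian motion.

\begin{lemma}\label{lem:decouple}
Let $0\le\ell\le\eps^{-2}$ and $v\ge1$. Let $\mathsf E$ be an event determined by $\cS$ and the restrictions of $F_0,F_1,F_2$ to $[-\ell,\ell]$. Suppose that on $\mathsf E$ these restrictions are bounded by $v$ in absolute value. Then
\[
\PP(O(v)\cap\mathsf E)\le Cv^4\eps^4\,\PB(\mathsf E).
\]
In particular, $\PP(O(v))\le Cv^4\eps^4$.
\end{lemma}
\begin{proof}
For $s\in[0,1]$, let $\tilde f^\pm_i(s)=f_i(x_0\pm\eps^2\ell\pm s)-f_i(x_0\pm\eps^2\ell)$. On $O(v)\cap\mathsf E$, throughout $[0,1]$ we have
\[
\tilde f_2^--4v\eps<\tilde f_1^-<4v\eps-\tilde f_0^-,\qquad \tilde f_1^+<4v\eps-\tilde f_0^+ .
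\]
These inequalities and $\mathsf E$ involve $f_0$ only through its increments on $[-M-3,M+3]$. By Proposition \ref{prop:tails}(c) and scaling, we may pass to $\PB$ at the cost of a constant factor. Under $\PB$, the two systems of inequalities and $\mathsf E$ are independent. By Lemma \ref{lem:KM}, the first system has probability $O(v^3\eps^3)$ and the second $O(v\eps)$.
\end{proof}

\begin{proposition}\label{prop:key}
For every box and every $K\ge10$,
\begin{align*}
\PP(\text{hit, not $K$-regular})&\le C\eps^4e^{-cK^3},\\
\EE[\mu(I);\text{ hit, not $K$-regular}]&\le C\eps^5e^{-cK^3}.
\end{align*}
\end{proposition}
\begin{proof}
Consider the event that the box is hit and $2K$-regular, but not $K$-regular. On it, $O(8K^2)$ occurs and $\mu(I)\le4K^2\eps$. It suffices to bound its probability by $C\eps^4e^{-cK^3}$, since we can then sum over the levels $K,2K,4K,\dots$.

Given $F_0,F_1,F_2$, condition (R2) or (R3) fails with probability at most $Ce^{-cK^3}$, by \eqref{eq:sheet} and Proposition \ref{prop:tails}(a). These failures thus contribute at most $CK^8\eps^4e^{-cK^3}$.

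Suppose that (R1) fails. Then for some $j\ge0$, with $\ell=2^jK$, the event
\[
\mathsf E_j=\Big\{\max_i\max_{[-\ell,\ell]}|\hat F_i|\ge cK^22^{2j/3},\ \ \max_i\max_{[-\ell,\ell]}|F_i|\le8\ell^2\Big\}
\]
occurs. Proposition \ref{prop:tails}(b) and Gaussian tails give $\PP(\mathsf E_j)\le C\exp(-cK^32^{j/3})$. If $\ell\le\eps^{-2}$, the same bound holds under $\PB$, because the centering subtracted from $F_0$ is $O(\sqrt\ell)$ on $[-\ell,\ell]$. It follows that
\[
\PP(O(8K^2)\cap\mathsf E_j)\le C\ell^8\eps^4\exp(-cK^32^{j/3}).
\]
Indeed, this is Lemma \ref{lem:decouple} with $v=8\ell^2$ if $\ell\le\eps^{-2}$, and otherwise $\ell^8\eps^4\ge1$. Now sum over $j$.
\end{proof}

\subsection{The upper bound on the density}
We first bound from below the large deviation cost of the quantity in \eqref{eq:uw}.

\begin{lemma}\label{lem:variational}
Let $g_0,g_1,g_2$ be $H^1$ functions on $[-A,A]$, and let $e$ have finite rate. Suppose that $(a,b)$ maximizes $g_1(x)+e(x,0;y,1)+g_0(y)$ over $[-A,A]^2$. Then for all $a\le u\le w\le A$,
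\[
V:=g_2(u)-g_2(a)+g_1(w)-g_1(u)+e(w,0;b,1)-e(a,0;b,1)\le\cJ+2,
\]
where $\cJ=\cI(e)+\frac14\sum_i\int (g_i')^2$.
\end{lemma}
\begin{proof}
Translate so that $a=0$ and $g_1(0)=0$. Put
\[
\alpha=e(0,0;b,1)+b^2,\qquad\beta=e(w,0;b,1)+(w-b)^2 .
\]
Both are nonnegative, since $e\ge\fd$. We claim that
\begin{equation}\label{eq:twopaths}
\beta\le\cI(e)+\tfrac1{12},\qquad\alpha+\beta\le\cI(e)+\tfrac16+\tfrac12(1-w^2)^+ .
\end{equation}
Up to arbitrarily small errors, $\alpha=\int_0^1(\rho(\bar\pi_1)-v_1^2)$ and $\beta=\int_0^1(\rho(\bar\pi_2)-v_2^2)$ for some paths $\pi_1,\pi_2$, where $v_1=\dot\pi_1-b$ and $v_2=\dot\pi_2-(b-w)$. The inequality $\rho\le\frac43\rho^{3/2}+\frac1{12}$ gives the first bound in \eqref{eq:twopaths}. For the second bound, apply it to both paths at times when $\pi_1\ne\pi_2$. At almost every time when $\pi_1=\pi_2$ we have $v_2-v_1=w$, and so
\[
2\rho-v_1^2-v_2^2\le\tfrac43\rho^{3/2}+\tfrac23-\tfrac12w^2 .
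\]
Integrating proves the claim.

Let $\check g_0(x)=g_0(b-x)-g_0(b)$. Maximality of $(0,b)$ and $e\ge\fd$ show that, for $0\le x\le b$,
\[
g_1(x)\le\alpha-b^2+(x-b)^2,\qquad\check g_0(x)\le\alpha-b^2+(x-b)^2 .
\]
Take $k\in[0,b^+]$. Let $\chi(x)=\min(k,b-x)$ for $0\le x\le b$, and $\chi=0$ elsewhere. Integrating the last two inequalities over $[b-k,b]$ gives
\[
0\le-\int g_1'\chi-\int\check g_0'\chi+2k(\alpha-b^2)+\tfrac23k^3 .
\]
We add this to the identity
\[
V=\int_0^ug_2'+\int_u^wg_1'+\beta-(w-b)^2-\alpha+b^2
\]
and use $\int g'\zeta\le\frac14\int (g')^2+\int\zeta^2$ for each of the three functions. Since $(\mathbf 1_{[u,w]}-\chi)^2\le\mathbf 1_{[u,w]}+\chi^2$ and $\int\chi^2=k^2b-\frac23k^3$, we obtain
\[
V\le\cJ-\cI(e)+w-(w-b)^2+(1-2k)b^2+2k^2b-\tfrac23k^3+(2k-1)\alpha+\beta .
\]
We now use \eqref{eq:twopaths} and $w-(w-b)^2\le b+\frac14$.
\begin{itemize}
\item If $b\le\frac12$, take $k=0$. Then $V-\cJ\le w(1+2b)-w^2+\frac1{12}\le\frac{13}{12}$.
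\item If $\frac12\le b\le1$, take $k=\frac12$. Then $V-\cJ\le\frac32b+\frac14\le\frac74$.
\item If $b\ge1$, take $k=1$. We still have $w-(w-b)^2+\frac12(1-w^2)^+\le b+\frac14$, because the left side is at most $1$ when $w\le1$. Hence $V-\cJ\le3b-b^2-\frac14\le2$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:upper}
Almost surely, $\Theta_\mu\le\kappa$ at $\mu$-almost every point of $[-2,-1]$.
\end{proposition}
\begin{proof}
Fix $\lambda>\kappa$ and consider a box. Define $m$ by $6m\eps=\lambda\varphi(\eps^3)$, so that
\[
4m^{3/2}=(\lambda/\kappa)^{3/2}\log\log(\eps^{-3}).
\]
Let $K=A\sqrt m$. We choose $A$ so large that the bounds of Proposition \ref{prop:key} contain a factor at most $e^{-4m^{3/2}}$.

Suppose that the box is hit and $K$-regular, and that $\mu(I)\ge6m\eps$. Divide space by $\sqrt m$ and weights by $m$. By Lemma \ref{lem:det}, the rescaled $(F_0,F_1,F_2,\cS)$ belongs to the set of data admitting $a,b,u,w$ as in Lemma \ref{lem:variational} with $V\ge6$. This set is closed under uniform convergence on $[-A,A]$ and $[-A,A]^2$. By that lemma, the rate on it is at least $4$. Under $\PB$ the four processes are independent, and the rescaled drift of $F_2$ tends to $0$. Proposition \ref{prop:ldp} and Schilder's theorem therefore bound the $\PB$-probability of the set by $\exp(-(4-o(1))m^{3/2})$.

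Apply Lemma \ref{lem:decouple} with $\ell=K$ and $v=2K^2$, recall that $\mu(I)\le K^2\eps$, and sum over $x_0$. Together with Proposition \ref{prop:key}, this gives
\begin{equation}\label{eq:uppertail}
\EE\big[\mu(I);\ \mu(I)\ge\lambda\varphi(|I|),\ |\Gamma(t)|\le M\big]\le|I|\,\big(\log(1/|I|)\big)^{-(\lambda/\kappa)^{3/2}+o(1)} .
\end{equation}

Fix a small $\eta>0$. Consider the intervals of length $\ell_n=(1+\eta)^{-n}$ that meet $[-2,-1]$ and have left endpoint in $\eta\ell_n\ZZ$, for all large $n$. The sum of \eqref{eq:uppertail} over these intervals is finite. So, almost surely on $\{\max_{[-3,0]}|\Gamma|\le M\}$, $\mu$-almost every point lies in only finitely many of them with $\mu(I)\ge\lambda\varphi(|I|)$. Every short interval $J$ meeting $[-2,-1]$ lies in one of these intervals of length at most $\frac{1+\eta}{1-\eta}|J|$. Let $\eta\downarrow0$, $\lambda\downarrow\kappa$ and $M\to\infty$.
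\end{proof}

\subsection{The lower bound on the density}
The next lemma provides the configuration that we insert. It is proved in the appendix.

\begin{lemma}\label{lem:plant}
For every $\lambda'<\kappa$ there exist $\sigma\in(0,1)$, $w\in\RR$, a function $e$ of finite rate, and Lipschitz functions $\psi_1,\psi_2$ on $\RR$ with the following properties.
\begin{enumerate}
\item[(a)] $\cJ:=\cI(e)+\frac14\int(\psi_1')^2+\frac14\int(\psi_2')^2<1$.
\item[(b)] The function $\psi_2-\psi_1$ is nondecreasing. For $i=1,2$, we have $\psi_i(x)\le C-c|x|^{1/4}$, and $\psi_i'$ is a function of bounded variation with $\psi_i'(x)=O(|x|^{-3/4})$ and $\int(1+|x|)^{2/3}|d\psi_i'|<\infty$.
\item[(c)] The function $\psi_1(x)+e(x,0;z,\sigma)+e(z,\sigma;y,1)$ has a unique maximizer $(x_*,z_*,y_*)$, and $y_*<0$.
\item[(d)] $\psi_2(w)-\psi_2(x_*)+e(w,0;z_*,\sigma)-e(x_*,0;z_*,\sigma)>\lambda'\sigma^{1/3}$.
\end{enumerate}
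\end{lemma}

Fix $0<\lambda<\lambda'<\kappa$, a small $r_0>0$, and the objects of Lemma \ref{lem:plant}. Constants may now depend on these choices. For large $n$ put
\[
\eps=2^{-n},\qquad m=(\log n)^{2/3},\qquad K=(\log n)^{1/4},\qquad r_n=\sigma\eps^3 .
\]
Let $\mathscr D_n$ be the partition of $[-2,-1]$ into closed intervals of length $\eps^3$. Call $I=[t,t+\eps^3]\in\mathscr D_n$ \emph{light} if $|\Gamma(t)|\le M$, $\mu(I)>0$, and
\[
\mu([t,t+r])\le\lambda\varphi(r)\quad\text{for all }r\in[\eps^3,r_0].
\]
Call it \emph{heavy} if
\begin{gather}
\mu([t,t+r_n])\ge\lambda'\varphi(r_n)+\eps,\label{eq:heavy1}\\
\mu([t,t+r])\le\lambda\varphi(r)+C_1m\eps\quad\text{for all }r\in[\eps^3,r_0].\label{eq:heavy2}
\end{gather}

\begin{lemma}\label{lem:insert}
If $C_1$ is large enough, then uniformly in $I\in\mathscr D_n$,
\[
\PP(I\text{ is heavy})\ge n^{-\cJ-o(1)}\big(\PP(I\text{ is light})-C\eps^2e^{-cK^3}\big).
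\]
\end{lemma}
\begin{proof}
Fix a box $(I,x_0)$. Let $\mathsf A$ be the event that $I$ is light and the box is hit and $K$-regular. In this proof we place $(x_0,t)$ at the origin, and measure weights, space and time in units of $m\eps$, $\sqrt m\,\eps^2$ and $\eps^3$. Let $g_i$ denote $F_i$ in these units. We keep the symbols $\cS,a,b$ for the rescaled objects. Put $h_0=g_1$ and $h_\theta=g_1+(g_2-g_1)^*$, and extend both to positive times by \eqref{eq:var}. All $o(1)$ terms below are deterministic.

\emph{Step 1: the original configuration.} Since $K=o(\sqrt m)$, regularity and Lemma \ref{lem:det} give the following on $\mathsf A$. The numbers $a$, $b$ and $\max_{x,y}\{g_1(x)+\cS(x,y)+g_0(y)\}$ are $o(1)$. The functions $g_0,g_1,g_2,h_\theta$ tend to $0$ locally uniformly. For all $x,y$,
\begin{gather*}
|g_i(x)|\le0.01x^2+o(1),\qquad|h_\theta(x)|\le0.03x^2+o(1),\\
|\cS(x,y)+(x-y)^2|\le o(1)(1+|x|+|y|)^{1/5}.
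\end{gather*}

\emph{Step 2: the modification.} Replace $g_i$ by $g_i+\psi_i$ for $i=1,2$. Replace the landscape on the time interval $[0,1]$ by an independent copy $\cL'$, and keep the landscape above time $1$. We mark the new objects with primes, except that $\psi_i'$ remains a derivative. The new data have a law equivalent to that of the original data, so they have the same almost sure properties.

Let $\mathsf P$ be the event that
\begin{equation}\label{eq:envelope}
|(\cL'-\fd)(x,s;y,s')|\le A(1+|x|+|y|)^{1/5}\quad\text{for all }x,y\text{ and all }s<s'\text{ in }\{0,\sigma,1\},
\end{equation}
and that $|\cL'-e|<\delta$ for times in $[0,1]$ and spatial variables in $[-\Lambda,\Lambda]$. By \eqref{eq:sheet} and scaling, we can fix $A$ so that \eqref{eq:envelope} fails with probability at most $n^{-2}$. Since $m^{3/2}=\log n$, Proposition \ref{prop:ldp} gives $\PP(\mathsf P)\ge n^{-\cI(e)-o(1)}$ for any fixed $\Lambda$ and $\delta$. These two numbers are chosen below, and the constants $c,C$ do not depend on them.

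In Steps 3--5 we work on $\mathsf A\cap\mathsf P$. By Step 1, \eqref{eq:envelope} and Lemma \ref{lem:plant}(b), for $i=1,2$,
\begin{equation}\label{eq:regimes}
\psi_i(x)+\cS'(x,y)\le
\begin{cases}
\cS(x,y)+C-c|x|^{1/4},&|y|\le2|x|,\\
C-y^2/5,&|y|\ge2|x|.
\end{cases}
\end{equation}

\emph{Step 3: the new geodesic.} Let $a',z',b'$ be the positions of $\Gamma'$ at times $0,\sigma,1$. The pair $(a',b')$ maximizes
\[
g_1(x)+\psi_1(x)+\cS'(x,y)+g_0(y).
\]
This function is at least $-C$ at $(0,0)$. By \eqref{eq:regimes} and Step 1, it is at most $C-c|x|^{1/4}$ when $|y|\le2|x|$, and at most $C-y^2/6$ when $|y|\ge2|x|$. Hence $|a'|,|b'|\le C$, and then $|z'|\le C$ by \eqref{eq:envelope}.

Choose $\Lambda$ larger than these bounds and than $|w|,|x_*|,|z_*|,|y_*|$. On $[-\Lambda,\Lambda]^3$, the triple $(a',z',b')$ maximizes a function within $2\delta+o(1)$ of the one in Lemma \ref{lem:plant}(c). So it is as close to $(x_*,z_*,y_*)$ as we wish, if $\delta$ is small and $n$ is large. In particular, $b'<b$.

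\emph{Step 4: the short interval.} By \eqref{eq:sandwich} and Step 1, $h_\theta'\to\psi_2$ locally uniformly at time $0$. By \eqref{eq:mass},
\[
\mu'([0,\sigma])\ge h'_\theta(w)-h'_\theta(a')+\cL'(w,0;z',\sigma)-\cL'(a',0;z',\sigma).
\]
For small $\delta$ and large $n$, Lemma \ref{lem:plant}(d) shows that this exceeds $\lambda'\sigma^{1/3}$ by a fixed positive amount. Since $\varphi(r_n)\sim\sigma^{1/3}m\eps$, the new configuration satisfies \eqref{eq:heavy1}.

\emph{Step 5: the longer intervals.} We claim that $h_\theta'(y,1)\le h_\theta(y,1)+C$ for every $y$. By \eqref{eq:sandwich},
\[
h'_\theta(y,1)\le\sup_x\{h_\theta(x)+\psi_2(x)+\cS'(x,y)\}.
\]
By \eqref{eq:regimes}, the terms with $|y|\le2|x|$ are at most $h_\theta(y,1)+C$. The other terms are at most $C-y^2/6$, whereas $h_\theta(y,1)\ge h_\theta(y)+\cS(y,y)\ge-C-y^2/20$. This proves the claim.

The landscape above time $1$ is unchanged, so $h'_\theta\le h_\theta+C$ at all times $r\ge1$. Testing $h_0'$ with a path from $(a,0)$ to $(b,1)$ that then follows $\Gamma$ gives $h_0'(\bar\Gamma(r))\ge h_0(\bar\Gamma(r))-C$ for $r\ge1$.

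After time $1$, both $\Gamma$ and $\Gamma'$ are geodesics in the same landscape with the same endpoint. Since $b'<b$ and $\Gamma$ is unique, $\Gamma'\le\Gamma$ there. Spatial monotonicity of $h_\theta'-h_0'$ now yields
\[
(h_\theta'-h_0')(\bar\Gamma'(r))\le(h_\theta'-h_0')(\bar\Gamma(r))\le(h_\theta-h_0)(\bar\Gamma(r))+C .
\]
At time $0$, both $(h'_\theta-h'_0)(a')$ and $(h_\theta-h_0)(a)$ are bounded. Hence $\mu'([0,r])\le\mu([0,r])+C$ for $r\ge1$. As $I$ is light in the original configuration, the new one satisfies \eqref{eq:heavy2}.

\emph{Step 6: the cost.} Let $\hat g_i=g_i-\EE g_i$. By the Cameron--Martin formula, the new data have exactly the original law when weighted by
\[
\prod_{i=1,2}\exp\Big(-m^{3/2}\Big[\frac12\int\psi_i'\,d\hat g_i+\frac14\int(\psi_i')^2\Big]\Big).
\]
On $\mathsf A$, condition (R1) gives $|\hat g_i(x)|\le o(1)(1+|x|)^{2/3}$. By Lemma \ref{lem:plant}(b) we may integrate by parts, and we get $\int\psi_i'\,d\hat g_i=-\int\hat g_i\,d\psi_i'=o(1)$. Since $\mathsf A$ and $\mathsf P$ are independent, we conclude, in the original units, that
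\[
\PP\big(I\text{ is heavy},\ |\Gamma(t)-x_0|\le C\sqrt m\,\eps^2\big)\ge n^{-\cJ-o(1)}\,\PP(\mathsf A).
\]
Sum over $x_0$. On the left, each outcome is counted $O(\sqrt m)=n^{o(1)}$ times. On the right, apply Proposition \ref{prop:key}.
\end{proof}

\begin{proposition}\label{prop:lower}
Almost surely, $\Hp(\{\tau\in\supp\mu\cap[-2,-1]:\Theta_\mu(\tau)<\kappa\})=0$.
\end{proposition}
\begin{proof}
Fix a large $j_0$. For $n\ge j_0$, let $H_n$ be the set of $\tau\in[-2,-1]$ such that
\[
\mu([\tau,\tau+r_n])\ge\lambda'\varphi(r_n),\qquad
\mu([\tau,\tau+r_j])<\lambda'\varphi(r_j)\ \text{ for }j_0\le j\le n-j_0 .
\]
The sets $H_n$ and $H_{n'}$ are disjoint when $n'\ge n+j_0$. So \eqref{eq:integrable} gives $\sum_n\EE\mu(H_n)<\infty$.

Let $I=[t,t+\eps^3]\in\mathscr D_n$ be heavy. The points $\tau\in[t,t+r_n]$ with $\mu([t,\tau])\le\eps$ have total mass $\eps$. We check that they belong to $H_n$. The first condition follows from \eqref{eq:heavy1}. For $j_0\le j\le n-j_0$, \eqref{eq:heavy2} gives
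\[
\mu([\tau,\tau+r_j])\le\lambda\varphi(r_j+r_n)+C\varphi(r_n).
\]
This is less than $\lambda'\varphi(r_j)$ if $j_0$ is large enough, since $r_n/r_j$ and $\varphi(r_n)/\varphi(r_j)$ are then uniformly small.

Let $N_n$ be the number of light intervals in $\mathscr D_n$. By the above and Lemma \ref{lem:insert},
\[
\sum_n n^{-\cJ-o(1)}\big(\eps\,\EE N_n-Ce^{-cK^3}\big)^+<\infty .
\]
Now $\cJ<1$, $m=n^{o(1)}$ and $me^{-cK^3}\to0$. It follows that $\liminf_n m\eps\,\EE N_n=0$. Since $\varphi(8^{-n})\sim m\eps$, Fatou's lemma shows that $\liminf_n\varphi(8^{-n})N_n=0$ almost surely.

Suppose that $\max_{[-2,-1]}|\Gamma|\le M$. Consider the points $\tau\in\supp\mu\cap[-2,-1]$ such that $\mu(J)\le\lambda\varphi(|J|)$ for all intervals $J\ni\tau$ of length at most $r_0$. Apart from dyadic rationals, these points are covered by the light intervals of $\mathscr D_n$, for every large $n$. They therefore form an $\Hp$-null set. Take a countable union over $\lambda\uparrow\kappa$, $r_0\downarrow0$ and $M\to\infty$.
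\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
By reflection we may assume $\theta>0$. Scaling changes $\theta$, and $\varphi(c^3r)/\varphi(r)\to c$ as $r\to0$. So Propositions \ref{prop:upper} and \ref{prop:lower} hold on every interval $[-2^{k+1},-2^k]$, and hence on $(-\infty,0)$.

The part of $\supp\mu$ where $\Theta_\mu<\kappa$ is $\Hp$-null, and the part where $\Theta_\mu>\kappa$ is $\mu$-null. By Proposition \ref{prop:density}, both parts are null for both measures, and on the remaining part $\mu=\kappa\Hp$. Thus
\begin{equation}\label{eq:identity}
\Hp|_{\supp\mu}=\kappa^{-1}\mu .
\end{equation}

It remains to compare $\supp\mu$ with $\mult_\theta$. For $s<t$, we have $\cD_\theta(s)=\cD_\theta(t)$ if and only if some $\theta$-geodesic ending at $\bar\Gamma(t)$ passes through $\bar\Gamma(s)$. So $\mult_\theta$ contains every $t$ such that $\cD_\theta(s)<\cD_\theta(t)$ for all $s<t$. These times include all but countably many points of $\supp\mu$.

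Conversely, suppose that $t\in\mult_\theta$ and that $\cD_\theta$ is constant on $[s,t']$, where $s<t<t'$. Going backwards from $\bar\Gamma(t')$, one $\theta$-geodesic leaves $\Gamma$ at time $t$, and another follows $\Gamma$ until time $s$. They coalesce, which contradicts Proposition \ref{prop:geo}(a). Hence $\mult_\theta\subseteq\supp\mu$.
\end{proof}

\subsection{From semi-infinite geodesics to all geodesics}

\begin{lemma}\label{lem:triple}
Fix distinct points $p,q$ with the same time coordinate, and a point $z$ with a larger one. Let $\gamma$ be the geodesic from $p$ to $z$. Almost surely, the restriction of $\Hp$ to $\supp\mu_{q,\gamma}$ equals $\kappa^{-1}\mu_{q,\gamma}$.
\end{lemma}
\begin{proof}
By symmetry we may take $z=(0,0)$, $p=(x_1,s)$ and $q=(x_2,s)$ with $x_1<x_2$. Let $f_1,f_2$ be the Brownian motions at time $s$. Let $\hat x$ be the point of $[x_1-1,x_2+1]$ nearest to $x$, and put $\psi_i(x)=-|\hat x-x_i|$. Then $\psi_2-\psi_1$ is nondecreasing.

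For an integer $N$, replace $f_i$ by $f_i+N\psi_i$ and keep the landscape on $[s,0]$. Call the resulting objects $h_0^N,h_\theta^N,\Gamma^N,\mu^N$. The law of the data changes to an equivalent one. So almost surely every $\mu^N$ satisfies \eqref{eq:identity} on $(s,0)$.

Fix a compact interval $J\subset(s,0)$ and let $N\to\infty$. The functions $f_1,f_2,h_\theta$ grow at most linearly, while $\cL$ decays parabolically. Also, $\psi_i$ is bounded away from $0$ outside any neighbourhood of $x_i$. Hence $\Gamma^N(s)\to x_1$. By \eqref{eq:sandwich}, the maximizers of $h_\theta^N(x)+\cL(x,s;\bar\gamma(r))$ converge to $x_2$, uniformly in $r\in J$.

For large $N$, Proposition \ref{prop:geo}(c) gives $\Gamma^N=\gamma$ on $J$. Lemma \ref{lem:conf} shows that
\[
\max_x\{h_\theta^N(x)+\cL(x,s;\bar\gamma(r))\}-\cL(q;\bar\gamma(r))
\]
is constant in $r\in J$. Thus $\mu^N=\mu_{q,\gamma}$ on $J$, and the lemma follows.
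\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event of probability one where Proposition \ref{prop:geo} holds and Lemma \ref{lem:triple} holds for all rational triples. Fix $\gamma$ and $q$. Let $r\in\mult_{q,\gamma}$, and let $\pi$ be a geodesic from $q$ to $\bar\gamma(r)$ that avoids $\gamma$.

For $s'<r$ close enough to $r$, the path $\pi|_{[s',r]}$ is the only geodesic between its endpoints. Otherwise, concatenation would produce infinitely many geodesics from $q$ to $\bar\gamma(r)$. Choose such an $s'$, together with further rational times
\[
s\vee s_q<s'<s''<r<t''<t'<t ,
\]
and put $\fz=\bar\pi(s'')$. Choose rational points $p',q'$ at time $s'$ and $z'$ at time $t'$, close to $\bar\gamma(s')$, $\bar\pi(s')$ and $\bar\gamma(t')$ respectively. By Proposition \ref{prop:geo}(a) and (c), we can arrange two things. The geodesic $\gamma'$ from $p'$ to $z'$ agrees with $\gamma$ on $[s'',t'']$. Every geodesic from $q'$ to $\bar\gamma(r)$ passes through $\fz$, and hence follows $\pi$ on $[s'',r]$.

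In particular, no geodesic from $q'$ to $\bar\gamma(r)$ meets $\gamma'$ during $(s'',r)$. So $\cD_{q',\gamma'}(r')<\cD_{q',\gamma'}(r)$ for all $r'\in(s'',r)$, and $r\in\supp\mu_{q',\gamma'}$.

Let $Z$ be the set of $r'\in(s'',t'')\cap\supp\mu_{q',\gamma'}$ such that $\fz$ lies both on a geodesic from $q$ to $\bar\gamma(r')$ and on a geodesic from $q'$ to $\bar\gamma(r')$. This is a Borel set containing $r$, and $\cD_{q,\gamma}-\cD_{q',\gamma'}$ is constant on it. For a continuous nondecreasing function, the Lebesgue--Stieltjes measure of a Borel set is the Lebesgue measure of its image. Therefore
\[
\mu_{q,\gamma}|_Z=\mu_{q',\gamma'}|_Z=\kappa\Hp|_Z .
\]

There are only countably many possible sets $Z$, since $\fz$ lies at a rational time on a geodesic with rational endpoints. So $\mu_{q,\gamma}=\kappa\Hp$ on a Borel set containing $\mult_{q,\gamma}$. On the other hand, $\mult_{q,\gamma}$ contains every $r$ such that $\cD_{q,\gamma}(r')<\cD_{q,\gamma}(r)$ for all $r'<r$. These times form a Borel set of full $\mu_{q,\gamma}$-measure. This proves the formula.

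Next, suppose that $r\in(s,t)$ and $\bar\gamma(r)$ is not a reverse $1$-star. Then some geodesic $\pi$ ending at $\bar\gamma(r)$ does not agree with $\gamma$ on any interval $(r-\delta,r]$. By Proposition \ref{prop:geo}(a), $r\in\mult_{q,\gamma}$, where $q$ is the starting point of $\pi$. We saw above that $r$ then lies in $\supp\mu_{q',\gamma'}$ for a rational triple. So these times form a $\sigma$-finite set for $\Hp$. Points that are not forward $1$-stars are handled by time reversal.

Finally, take $q=(x,s)$ and let $x\to\infty$. By Proposition \ref{prop:tails}(a),
\[
\cD_{q,\gamma}(r_2)-\cD_{q,\gamma}(r_1)=x^2\Big(\frac1{r_1-s}-\frac1{r_2-s}\Big)+O(x)\longrightarrow\infty .
\]
So the atypical stars have infinite measure in every interval.
\end{proof}

The last display and the proof of Lemma \ref{lem:triple} also show that $\mu_\theta$ charges any fixed open subinterval of $(-\infty,0)$ with positive probability. The conditioning in Theorem \ref{thm:local} therefore makes sense.

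\subsection{The spatial profile at a typical star}
Fix $L\ge1$. For $t<0$, let $f_1,f_2$ be the Brownian motions at time $t$, and put $f=f_2-f_1$. For $x\in[0,L]$ define
\begin{gather*}
Y^t(x)=\cD^t_\theta(x)-\cD^t_\theta(0),\qquad
\tilde Y^t(x)=\max_{0\le y\le x}f(\Gamma(t)+y)-f(\Gamma(t)),\\
G_t=f^*(\Gamma(t))-f(\Gamma(t)).
\end{gather*}
By Proposition \ref{prop:buse}, $Y^t=(\tilde Y^t-G_t)^+$. Constants may now depend on $L$.

\begin{lemma}\label{lem:meander}
For $t\in[-2,-1]$, $v\in(0,1]$ and measurable $\Phi\colon C[0,L]\to[0,1]$,
\[
\EE\big[\Phi(\tilde Y^t);\ G_t\le v,\ |\Gamma(t)|\le M\big]\le Cv^2\,\big(\EE\Phi(S)\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $g=\cL(\cdot,t;0,0)$. On the event in question, $\Gamma(t)$ is the maximizer $\xi$ of $f_1+g$ on $[-M-L,M+L]$, and $f(\xi-s)-f(\xi)<2v$ for all $s\in[0,1]$. By Proposition \ref{prop:tails}(c), at the cost of a constant factor we may replace $g$ on $[-M-L,M+L]$ by an independent Brownian motion.

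Then $(f_1+g)/2$ and $(f_1-g)/2$ are independent standard Brownian motions. Condition on $\xi\in[-M,M]$. By Denisov's theorem \cite{Den84}, the two sides of $-(f_1+g)/2$, viewed from $\xi$, are independent Brownian meanders with lengths in $[L,2M+L]$. The processes $f_1-g$ and $f_2$ are unaffected. So the increments to the left and to the right of $\xi$ are conditionally independent.

On the left, the meander is the weak limit as $\delta\to0$ of Brownian motion started from $\delta$ and conditioned to stay positive \cite{DIM77}. The conditioning event has probability at least $c\delta$. By Lemma \ref{lem:KM}, its intersection with the open event $\{f(\xi-s)-f(\xi)<2v\text{ for all }s\in[0,1]\}$ has probability at most $C\delta v(v+\delta)$. So the left side contributes a factor $Cv^2$.

On the right, $f(\xi+x)-f(\xi)$ is the sum of a meander and an independent copy of $\sqrt3B(x)+2\theta x$. A meander of length $\ell$ has density $\sqrt{\pi\ell/2}/R(\ell)$ with respect to $R|_{[0,\ell]}$ \cite{Imh84}, and this density has second moment $\pi/2$. By Girsanov's theorem, the law of the sum on $[0,L]$ has a density with respect to $\sqrt3B+R$ that is uniformly bounded in $L^2$. The Cauchy--Schwarz inequality finishes the proof.
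\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\Omega_M=\{\max_{[-2,-1]}|\Gamma|\le M\}$. Define a finite measure $Q$ on $C[0,L]$ by
\[
Q(\Phi)=\EE\Big[\int_{-2}^{-1}\Phi(Y^t)\,\mu(dt);\ \Omega_M\Big].
\]
Let $\Phi\colon C[0,L]\to[0,1]$ be Lipschitz. The map $t\mapsto Y^t$ is continuous, so by \eqref{eq:integrable} and dominated convergence,
\[
Q(\Phi)=\lim_{n\to\infty}\sum_{I=[t,t+\eps^3]\in\mathscr D_n}\EE\big[\mu(I)\Phi(Y^t);\ \Omega_M\big].
\]
Now fix a constant $K\ge10$. By Proposition \ref{prop:key}, boxes that are not $K$-regular contribute at most $Ce^{-cK^3}$ to the sum. On a box that is hit and $K$-regular, Lemma \ref{lem:det} gives $\mu(I)\le K^2\eps$ and $\|Y^t-\tilde Y^t\|_\infty\le G_t\le K^2\eps$. There are $\eps^{-3}$ intervals. Applying Lemma \ref{lem:meander} with $v=K^2\eps$, to $\Phi$ and to the constant function $1$, we get
\[
Q(\Phi)\le CK^6\big(\EE\Phi(S)\big)^{1/2}+Ce^{-cK^3}.
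\]
The constants do not depend on $\Phi$. Taking decreasing limits, the bound extends to indicators of closed sets. Letting $K\to\infty$ and using inner regularity, we see that $Q$ vanishes on the null sets of $S$.

This holds for all $M$, $L$ and $\theta$, so by scaling it holds for every time interval $[-2^{k+1},-2^k]$. Therefore, if $\mathsf N$ is a null set of $S|_{[0,L]}$, then almost surely $Y^t\notin\mathsf N$ for $\mu$-almost every $t$. This is the asserted absolute continuity.

Let $D$ be the density on $[0,L]$. The density on $[0,\eps L]$ is $\EE[D\mid S|_{[0,\eps L]}]$. By reverse martingale convergence and Blumenthal's zero--one law for $(B,R)$, it tends to $1$ in $L^1$ as $\eps\to0$. Since $S$ is invariant under Brownian scaling, convergence in total variation follows.
\end{proof}

\section{An open question}
Theorem \ref{thm:semi} recovers $\mu_\theta$ from $\mult_\theta$ through covers by intervals of varying lengths. One may ask whether intervals of a single length suffice. Lemmas \ref{lem:det} and \ref{lem:decouple} and Proposition \ref{prop:key} show that, while $\Gamma$ stays in a bounded region, the expected number of intervals in $\mathscr D_n$ with positive mass is $O(2^n)$. We have not proved that the normalized count converges.

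\begin{problem}
Is there a constant $c_*$ such that $2^{-n}\,\#\{I\in\mathscr D_n:I\cap\mult_\theta\ne\emptyset\}$ converges in probability to $c_*\mu_\theta([-2,-1])$?
\end{problem}

\section{Appendix: The proof of Lemma \ref{lem:plant}}
We first build a configuration on a long time interval $[0,2T]$, with mass close to $6$ and rate close to $4$. It is guided by the case of equality in Lemma \ref{lem:variational}, namely $b=3/2$, $w=2$ and $\alpha=\beta=1/4$. The terminal profile $g_0$ of that lemma is produced by continuing the geodesic beyond time $1$.

Let $T>2$ and $x_T=\sqrt{2T}$. Define a path $\pi$, and a density $\rho$ along it, by
\[
\begin{array}{c|cccc}
s&[0,1]&[1,2]&[2,T]&[T,2T]\\\hline
\pi(s)&3s/2&1+s/2&\sqrt{2s}&x_T\\
\rho(\bar\pi(s))&1/4&1/4&1/(2s)&2/T
\end{array}
\]
Also put density $1/4$ on the path $\tilde\pi(s)=2-s/2$, $s\in[0,1]$, and density $0$ elsewhere. The rate of this density tends to $\frac43(\frac38+\frac12)=\frac76$ as $T\to\infty$. We call $\int(\rho(\bar\gamma)-\dot\gamma^2)$ the weight of a path $\gamma$.

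Let
\[
U_1(x,s)=\min_{0\le k\le1}(k^2s-2kx),\qquad
U_2(x,s)=\max_{0\le k\le1}\big(k^2(s-1)-2k(x-\tfrac32)\big)-2 .
\]
For $s\in[0,1]$, set $U=U_1$ when $x\le3s/2$ and $U=U_2$ when $x\ge3s/2$. For $s\in[1,T]$, set $U=\max(U_1,-2)$. These definitions agree where they overlap, so $U$ is Lipschitz on $\RR\times[0,T]$.

Almost everywhere, $(\partial_xU,\partial_sU)=(-2k,k^2)$ for some $k$. Since $k^2-2kv\ge-v^2$, it follows that $U(p')-U(p)\ge\fd(p;p')$ for all ordered points $p,p'$. Moreover,
\[
U(\bar\pi(s))=-2\min(s,1),\qquad U(\tilde\pi(s),s)=-2 .
\]
So along $\pi$ and $\tilde\pi$, the derivative of $U$ equals the density minus the squared speed. Consequently, every $H^1$ path $\gamma$ on $[0,T]$ satisfies
\[
\frac d{ds}U(\bar\gamma(s))\ge\rho(\bar\gamma(s))-\dot\gamma(s)^2\quad\text{for almost every }s,
\]
with equality for $\gamma=\pi$.

Put $\psi_1=U(\cdot,0)$. This function vanishes on $(-\infty,0]$. Its slope is $-2$ on $[0,\frac12]$, $2x-3$ on $[\frac12,\frac32]$, and $0$ afterwards. Put $\psi_2(x)=2\min(x^+,2)$. Then $\psi_2-\psi_1$ is nondecreasing, and
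\[
\tfrac14\int(\psi_1')^2=\tfrac56,\qquad\tfrac14\int(\psi_2')^2=2 .
\]
The total rate therefore tends to $\frac76+\frac56+2=4$ as $T\to\infty$.

Call $\psi_1(\gamma(0))$ plus the weight of $\gamma$ the \emph{value} of a path $\gamma$ on $[0,2T]$. The path $\pi$ has value $0$. We claim that no path does better. Let $x=\gamma(T)$ and $c_T=\sqrt{2/T}$. By the above, the value collected up to time $T$ is at most
\[
U(x,T)\le\min(0,\,-2+2c_T|x-x_T|).
\]
If $\gamma$ avoids $x_T$ during $[T,2T]$, its remaining weight is nonpositive. If it first visits $x_T$ at time $T+s$, its remaining weight is at most
\[
2-c_T^2s-(x-x_T)^2/s\le2-2c_T|x-x_T|,
\]
where the fraction is read as $0$ if $s=0$. This proves the claim.

Now fix a small $\eta>0$. Add $\eta$ to the density along $\pi$, and subtract $\eta((1+x^2)^{1/8}-1)$ from both $\psi_1$ and $\psi_2$. Let $e$ be the function given by the new density. Property (b) now holds, and the total rate changes by $o(1)$ as $\eta\to0$.

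The value of a path is now at most $\eta$ times the time it spends on $\pi$, and $\pi$ has value $2T\eta$. Nearly optimal paths have bounded Dirichlet energy and spend nearly all their time on $\pi$. They are therefore uniformly close to $\pi$. It follows that
\[
\psi_1(x)+e(x,0;z,1)+e(z,1;y,2T)
\]
has the unique maximizer $(0,\frac32,x_T)$, and that $e(0,0;\frac32,1)=-2+\eta$. Since $\tilde\pi$ has weight $0$,
\[
\psi_2(2)-\psi_2(0)+e(2,0;\tfrac32,1)-e(0,0;\tfrac32,1)\ge6-O(\eta).
\]

Finally, choose $\zeta>0$ with $\lambda'/6<\zeta<4^{-2/3}$, which is possible because $\lambda'<\kappa$. Take $T$ large and then $\eta$ small, and put $\sigma=1/(2T)$. Multiply time by $\sigma$, space by $\zeta^{1/2}\sigma^{2/3}$, and weights by $\zeta\sigma^{1/3}$. This preserves $\fd$ and multiplies each rate by $\zeta^{3/2}$. So the total rate becomes less than $1$, and the quantity in the last display becomes larger than $\lambda'\sigma^{1/3}$. Translating the whole configuration far enough to the left makes $y_*<0$. Properties (a)--(d) all hold. \qed

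\end{document}
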